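\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Products of several blocks]{Perfect powers from products of several blocks and the
$abc$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ABC Conjecture, Erd\H{o}s--Selfridge theorem, arithmetic progressions, powerful numbers}

\begin{abstract}
Erd\H{o}s asked whether a product of $r$ disjoint and sufficiently long blocks of consecutive
integers can be a perfect power. We show that the $abc$-conjecture excludes every exponent larger
than $r$, even for $r$ arbitrary primitive arithmetic progressions, where this bound is sharp. We
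exclude all exponents, unconditionally, when the blocks lie in $[1,X]$ and one of them is longer
than $\exp((\log X)^{2/3+\ep})$. The question remains open in general.
\end{abstract}
\maketitle

\section{Introduction}

We write $N(m)$ for the product of the distinct primes dividing a positive integer $m$. The
following statement was formulated by Masser and Oesterl\'e.

\begin{conj}\label{abc} {\bf The $abc$-conjecture:}
To every $\ep>0$ there corresponds a number $C_\ep$ such that
\begin{align*}
c\le C_\ep N(abc)^{1+\ep}
\end{align*}
for all coprime positive integers $a,b,c$ with $a+b=c$.
\end{conj}

A proof was announced in December 2026 \cite{openai}. An account of its formal verification, and
of a second proof with explicit $C_\ep$, is given in \cite[Section 1.3]{chud}. We have not checked
these proofs, so we name Conjecture \ref{abc} as a hypothesis wherever it is used. Granting them,
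all the results below are unconditional.

For positive integers $n,d,k$ with $\gcd(n,d)=1$, put
\begin{align*}
\Delta(n,d,k)=n(n+d)\cdots(n+(k-1)d).
\end{align*}
Erd\H{o}s and Selfridge \cite{ersel} proved that $\Delta(n,1,k)$ is not a perfect power if $k\ge2$,
and Erd\H{o}s conjectured the same for every $d$ once $k$ is large. Shorey \cite{bam} and Granville
deduced this conjecture from Conjecture \ref{abc}; see Laishram and Shorey \cite{lash}, where
numerical bounds are obtained from Baker's explicit form of the $abc$-conjecture. After work of
Bennett and Siksek \cite{besi} on large exponents and of Pratt \cite{pratt} on small ones, Xu
\cite{xu} has recently proved it without any hypothesis.

This paper is about products of several progressions. We fix $r\ge1$ and consider
\begin{align}\label{prod}
\Delta=\Delta(n_1,d_1,k_1)\cdots\Delta(n_r,d_r,k_r),\qquad \gcd(n_j,d_j)=1 .
\end{align}
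A \emph{block} is a finite set of consecutive positive integers, and its \emph{length} is the number
of its elements. The following is Problem 930 in \cite{bloom}.

\begin{ques}\label{erdos} {\bf Erd\H{o}s:}
Is there, for every $r$, a number $k_0(r)$ such that the product of the elements of $r$ disjoint
blocks, each of length at least $k_0(r)$, is never a perfect power?
\end{ques}

Some condition on the lengths is needed. Ulas \cite{ulas} and Bauer and Bennett \cite{babe} found
infinitely many squares among products of $r\ge3$ disjoint blocks of length $4$, and Bennett and
van Luijk \cite{belu} did so for $r\ge5$ blocks of length $5$. The proofs for $r=1$ start from the
fact that a large prime divides only one term, so that each term is nearly a perfect power. This
fails for $r\ge2$. Our first result answers Question \ref{erdos} for all exponents larger than $r$.
The differences are arbitrary and the progressions may overlap.

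\begin{thm}\label{large}
Assume Conjecture \ref{abc} and let $r\ge1$. Suppose that $k_j\ge 4r-1$ whenever $d_j=1$ and
$k_j\ge 8r-3$ whenever $d_j>1$. Then, apart from finitely many tuples $(n_j,d_j,k_j)_{1\le j\le r}$,
the product \eqref{prod} has a prime factor $p$ with
\begin{align*}
1\le \ord_p(\Delta)\le r .
\end{align*}
The exceptions can be bounded effectively in terms of $r$ if $C_\ep$ is effective. In particular
there is a number $k_0(r)$ such that $\Delta=y^\ell$ with $\min_j k_j\ge k_0(r)$ implies $\ell\le r$.
\end{thm}

The bound $r$ cannot be lowered, as one sees by taking $r$ equal progressions. For $r=1$ the
theorem says that $\Delta(n,d,k)$ is powerful for only finitely many triples with $k\ge5$, or with
$d=1$ and $k\ge3$. Both thresholds are sharp: Pell's equation gives infinitely many powerful values of
$n(n+1)$, and Bajpai, Bennett and Chan \cite{bbc} constructed infinitely many primitive four-term
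progressions of powerful numbers. For earlier consequences of the $abc$-conjecture in the case $r=1$,
see \cite{bbc} and Shorey and Tijdeman \cite{shti}.

The next result covers every exponent and needs no hypothesis. Only one of the blocks has to be long.

\begin{thm}\label{small}
Let $r\ge1$ and $0<\ep<\frac12$. There are positive numbers $c(r)$ and $K_0(r,\ep)$ with the following
property. Let $I_1,\ldots,I_r$ be disjoint blocks contained in $[1,X]$, and let $K$ be the largest of
their lengths. If $K\ge K_0(r,\ep)$ and
\begin{align}\label{range}
\log X\le(\log K)^{\frac32-\ep},
\end{align}
then at least $c(r)K/\log K$ primes divide the product of the elements of $I_1,\ldots,I_r$ exactly
once. Hence this product is not a perfect power.
\end{thm}

Since $a_1!\,a_2!$ differs by a square factor from the product of the block $(a_2,a_1]$, we obtain

\begin{coro}\label{fact}
Let $s\ge1$ and $\ep>0$. Let $a_1>\cdots>a_s>a_{s+1}=0$ be integers such that $a_1!\cdots a_s!$ is a
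square. If $a_1$ is sufficiently large in terms of $s$ and $\ep$, then
\begin{align*}
a_{2i-1}-a_{2i}\le\exp\big((\log a_1)^{\frac23+\ep}\big)\quad {\rm for}\ 1\le i\le \frac{s+1}2 .
\end{align*}
\end{coro}

The analytic input in Theorem \ref{small} is Vinogradov's estimate in the form given by Matom\"aki,
Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{mrstt}. The idea of using it to control the exponents of
primes in a block is taken from \cite{mrstt} and from Tao \cite{tao}, who studies single blocks and
products of three factorials; for square products of factorials see also Yudin \cite{yudin}. With
several blocks there is the further difficulty that their positions may be nearly commensurable, so
that they have many prime factors in common. We deal with this in Lemma \ref{dio}.

Our last result removes the restriction \eqref{range} when the blocks are close to one another.

\begin{thm}\label{close}
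Assume Conjecture \ref{abc}. Let $r\ge2$ and $0<\lambda<\frac1{2r-2}$. Let $I_1,\ldots,I_r$ be disjoint
blocks contained in $[x,x+x^\lambda]$ for some $x\ge 1$. If the longest of them is sufficiently long in
terms of $r$ and $\lambda$, then some prime divides the product of their elements exactly once.
\end{thm}

These theorems do not settle Question \ref{erdos}. What is left is the case where $\ell\le r$,
condition \eqref{range} fails, and the blocks are far apart. In particular we cannot show that the product
of two long blocks is never a square. The obstacle is that we have no nontrivial upper bound for the
common factor of two distant blocks.

\section{Notation and Preliminaries}

The letter $p$ always denotes a prime. We write $\pi(x)$ for the number of primes up to $x$,
$\theta(x)=\sum_{p\le x}\log p$ and $e(x)=e^{2\pi ix}$. Further $\{x\}$ is the fractional part of $x$
and $\|x\|$ is the distance from $x$ to the nearest integer. The \emph{weight} of a set of primes is the
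sum of their logarithms. Besides the prime number theorem for progressions of fixed modulus, we quote
two results.

\begin{lemma}\label{forms}
Assume Conjecture \ref{abc}. Let $F\in\Z[U,V]$ be a binary form of degree at least $3$ without
repeated factors, and let $\ep>0$. Then
\begin{align*}
N(|F(u,v)|)\gg_{F,\ep}\max(|u|,|v|)^{\deg F-2-\ep}
\end{align*}
for all coprime integers $u,v$ with $F(u,v)\ne0$. The constant is effective if $C_\ep$ is.
\end{lemma}

This is due to Elkies \cite{elk} and Langevin \cite{lang}; see Granville \cite[Theorem 5]{gran}.

\begin{lemma}\label{vin}
Let $\ep>0$, $P\ge3$ and $h\in\{1,2\}$. Let $J\subseteq[P,2P]$ be an interval and let $\alpha$ be a
real number with $|\alpha|\le\exp((\log P)^{\frac32-\ep})$. Then
\begin{align*}
\sum_{p\in J}e\Big(\frac{\alpha}{p^h}\Big)\log p=\int_Je\Big(\frac{\alpha}{t^h}\Big)dt
+O_\ep\Big(\frac P{\log P}\Big).
\end{align*}
\end{lemma}

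This follows by partial summation from part (i) of the equidistribution proposition in
\cite[Section 1]{mrstt}.

To a progression $n,n+d,\ldots,n+(k-1)d$ with $\gcd(n,d)=1$ we attach its largest term
$H=n+(k-1)d$, the least common multiple $L$ of its terms, and the quantity
\begin{align*}
E=\sum_{i=0}^{k-1}\log\frac{n+id}{N(n+id)} .
\end{align*}
Note that $H\ge k$, and that a prime $p\ge k$ divides at most one term. The next lemma is the classical
argument of Sylvester and Erd\H{o}s; compare \cite[Lemma 2]{ersel}.

\begin{lemma}\label{lcm}
For $k\ge2$ we have
\begin{align*}
(k-1)\log\frac Hk\le\log L\le\log N(\Delta(n,d,k))+E .
\end{align*}
\end{lemma}

\begin{proof}
Let $p$ divide $\Delta(n,d,k)$. Then $p\nmid d$. Choose $i_p$ for which $\ord_p(n+i_pd)$ is maximal. For
$i\ne i_p$ we have $\ord_p(n+id)\le\ord_p(i-i_p)$, and $\prod_{i\ne i_p}|i-i_p|$ divides $(k-1)!$.
Therefore $\Delta(n,d,k)$ divides $(k-1)!\,L$, and
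\begin{align*}
L\ge\prod_{i=1}^{k-1}\frac{n+id}i\ge\Big(\frac H{k-1}\Big)^{k-1}.
\end{align*}
The second inequality holds because $p$ contributes at least $(\ord_p(L)-1)\log p$ to $E$.
\end{proof}

\begin{lemma}\label{excess}
Assume Conjecture \ref{abc}. Put $s=1$ if $d=1$ and $s=2$ if $d>1$.
\begin{enumerate}
\item[$(i)$] For $k\ge3$ and $0<\ep\le1$ there is a number $C(k,\ep)$ such that
\begin{align*}
\log N(\Delta(n,d,k))&\ge(k-s-\ep)\log H-C(k,\ep),\\
E&\le(s+\ep)\log H+C(k,\ep).
\end{align*}
\item[$(ii)$] For $\eta>0$ there is a number $k^*(\eta)$ such that $E\le\eta k\log H$ whenever
$k\ge k^*(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Apply Lemma \ref{forms} at $(u,v)=(n,d)$ to the form $\prod_{0\le i<k}(U+iV)$, multiplied by $V$ if
$d=1$. Since $\max(n,d)\ge H/k$, we get the first inequality. The second follows from
$E\le k\log H-\log N(\Delta(n,d,k))$.

$(ii)$ Fix an integer $m\ge\max(3,4/\eta)$. For $k\ge m$, cut the progression into at most $k/m$ pieces
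whose lengths lie in $[m,2m)$. Applying $(i)$ with $\ep=1$ to each piece gives
\begin{align*}
E\le\frac km\Big(3\log H+\max_{m\le k'<2m}C(k',1)\Big).
\end{align*}
As $H\ge k$, the right hand side is at most $\frac{4k}m\log H$ for large $k$.
\end{proof}

\section{Proof of Theorem \ref{large}}

Suppose that $\ord_p(\Delta)\ge r+1$ for every prime $p$ dividing $\Delta$. We write $\Delta_j$ for the
$j$-th factor in \eqref{prod} and $H_j,L_j,E_j,s_j$ for the quantities attached to it in Section 2. Put
\begin{align*}
K=\max_jk_j,\qquad R=\log N(\Delta).
\end{align*}
In this section all constants depend only on $r$. They are effective if $C_\ep$ is.

Let $\sigma_0=\frac2{8r-5}$. Our assumption on the lengths gives $\frac{s_j}{k_j-s_j}\le\sigma_0$ for all
$j$. Since $r\sigma_0\le\frac23$ and $(r-1)\sigma_0<\frac14$, we can fix $\sigma>\sigma_0$ such that
\begin{align}\label{sigma}
r\sigma<1\quad{\rm and}\quad(r-1)\sigma<\frac14 .
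\end{align}
Define
\begin{align*}
H^*=\max\{H_j:k_j>K/2\},\qquad T=\min(K,H^*/2).
\end{align*}
Then $H^*\ge K$, so that $K/2\le T\le K$.

We claim that a prime $p>T$ divides at most one term of each progression. This is clear for the $j$-th
progression if $p\ge k_j$. If $p<k_j$, then $k_j>K/2$ and $T<K$. Hence $2p>2T=H^*\ge H_j$, and the claim
follows. Now put
\begin{align*}
R'=\sum_{p>T,\ p|\Delta}\log p,\qquad E_j'=\sum_{p>T,\ p|\Delta_j}(\ord_p(\Delta_j)-1)\log p .
\end{align*}
By the claim, $E_j'\le E_j$, and $E_j'=0$ if $H_j\le T^2$. The square of every prime factor of $\Delta$
divides some $\Delta_j$, because its exponent in $\Delta$ exceeds $r$. Therefore
\begin{align}\label{RE}
R'\le E_1'+\cdots+E_r' .
\end{align}

\begin{lemma}\label{Ej}
There is a number $k^{**}$, depending only on $r$, such that
\begin{align}\label{klogH}
k_j\log H_j\le8R\quad{\rm if}\ k_j\ge k^{**}\ {\rm and}\ H_j>T^2 .
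\end{align}
Further $E_j'\le\sigma R+O(1)$ for every $j$.
\end{lemma}

\begin{proof}
Let $k_j\ge k^{**}$ and $H_j>T^2$. Then $k_j\le2T<2\sqrt{H_j}$. If $k^{**}$ is large enough, it follows that
\begin{align*}
(k_j-1)\log\frac{H_j}{k_j}\ge\frac14k_j\log H_j ,
\end{align*}
while $E_j\le\frac\sigma8k_j\log H_j$ by Lemma \ref{excess} $(ii)$. Since $\sigma<1$, Lemma \ref{lcm} gives
$R\ge\frac18k_j\log H_j$. This is \eqref{klogH}, and it implies $E_j'\le E_j\le\sigma R$.

If $H_j\le T^2$ then $E'_j=0$, so it remains to consider $k_j<k^{**}$. Choose $\ep>0$, depending only on $r$,
so small that $\frac{s_j+\ep}{k_j-s_j-\ep}\le\sigma$. Then the two inequalities of Lemma \ref{excess} $(i)$
give $E_j\le\sigma R+O(1)$.
\end{proof}

From \eqref{RE} and Lemma \ref{Ej} we obtain
\begin{align*}
R\le\theta(T)+R'\le\theta(K)+r\sigma R+O(1).
\end{align*}
By \eqref{sigma} this implies
\begin{align}\label{RK}
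R\ll K .
\end{align}
If $K$ is bounded, then \eqref{RK} and Lemma \ref{excess} $(i)$ with $\ep=\frac12$ bound every $H_j$. So it
suffices to bound $K$, and we assume from now on that $K$ is large.

Let $k_j>K/2$. If $H_j>T^2$, then \eqref{klogH} and \eqref{RK} give $\log H_j\ll1$, which is impossible since
$H_j\ge k_j$. Hence
\begin{align}\label{zero}
H_j\le T^2\quad{\rm and}\quad E_j'=0\qquad{\rm if}\ k_j>K/2 .
\end{align}
For such $j$, the primes $p>T$ divide $L_j$ at most once, and every prime power dividing $L_j$ is at most
$H_j$. Thus
\begin{align*}
\log L_j\le\pi(T)\log H_j+R'\ll K .
\end{align*}
Now Lemma \ref{lcm} shows that $H_j\ll K$, and so $d_j\ll1$.

We use this to bound $R'$ from below. Let $(n,d,k)$ be a progression with $k>K/2$ whose largest term is $H^*$.
Every prime $p\equiv n\pmod d$ with $\max(n,T)<p\le H^*$ is one of its terms. Since $d\ll1$ and $H^*\ll K$, the
prime number theorem for progressions gives
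\begin{align*}
R'\ge\frac{\min\big((k-1)d,\ H^*-T\big)}{\varphi(d)}-o(K).
\end{align*}
Here $(k-1)d/\varphi(d)\ge T/2-1$. If $d\le3$, then $(H^*-T)/\varphi(d)\ge T/2$ because $H^*\ge2T$. If $d\ge4$,
then $H^*>(k-1)d\ge(T/2-1)d$, so that
\begin{align*}
\frac{H^*-T}{\varphi(d)}\ge\frac{d-2}{2(d-1)}\,T-2\ge\frac T3-2 .
\end{align*}
In every case
\begin{align}\label{lower}
R'\ge\frac T3-o(K).
\end{align}

On the other hand, the longest progression contributes nothing to \eqref{RE}, by \eqref{zero}. With
$\tau=(r-1)\sigma$, Lemma \ref{Ej} therefore gives $R'\le\tau(\theta(T)+R')+O(1)$, that is,
\begin{align*}
R'\le\frac\tau{1-\tau}\,T+o(K).
\end{align*}
By \eqref{sigma} we have $\frac\tau{1-\tau}<\frac13$. As $T\ge K/2$, this contradicts \eqref{lower} when $K$ is
large. Hence $K$ is bounded and the first two assertions are proved. For the last one, take $k_0(r)\ge 8r-3$
larger than every length occurring in an exceptional tuple. $\hfill\qed$

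\section{Proof of Theorem \ref{small}}

We identify a block with the real interval $I=(a,b]$, where $0\le a<b$ are integers, and write $|I|=b-a$. For a
positive integer $Q$ and real $t>0$, put
\begin{align*}
\nu_{I,Q}(t)=\#\{m\in\Z:\ m\equiv1\ ({\rm mod}\ Q),\ mt\in I\},\qquad\nu_I(t)=\nu_{I,1}(t).
\end{align*}
Thus $\nu_I(p)$ is the number of multiples of $p$ in $I$. For a bounded measurable function $\phi$, the
substitution $y=mt$ gives
\begin{align}\label{unfold}
\int_P^{2P}\nu_{I,Q}(t)\phi(t)\,dt
=\int_I\ \sum_{\substack{\frac y{2P}\le m\le\frac yP\\ m\equiv1\,({\rm mod}\,Q)}}\frac1m\,
\phi\Big(\frac ym\Big)\,dy .
\end{align}
Since $\sum_{z\le m\le2z}\frac1m\le2$ for all $z>0$, we have in particular
\begin{align}\label{first}
\int_P^{2P}\nu_I(t)\,dt\le2|I| .
\end{align}
The first lemma allows us to replace primes by real numbers.

\begin{lemma}\label{transfer}
Fix $\ep,C>0$ and $Q\ge1$, and let $P\to\infty$. Let $I,I'$ be blocks of length at most $CP$ whose elements do
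not exceed $Y=\exp((\log P)^{\frac32-\ep})$, and let $J\subseteq[P,2P]$ be an interval. Then, uniformly in
$I,I'$ and $J$, the following hold.
\begin{enumerate}
\item[$(i)$] If $f$ is one of the functions $\nu_{I,Q}$, $\nu_{I'}$, $\nu_{I,Q}\nu_{I'}$, then
\begin{align*}
\sum_{p\in J}f(p)\log p=\int_Jf(t)\,dt+o(P).
\end{align*}
\item[$(ii)$] The primes $p\in[P,2P]$ whose square divides an element of $I$ have weight $o(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on $\ep,C,Q$. Let $0<\eta<\frac14$.

$(i)$ Replacing each endpoint $z$ of $I$ and $I'$ by $\max(z,P/2)$ does not change $f$ on $[P,2P]$. So we may
assume that all endpoints are at least $P/2$. For $I=(a,b]$ we have
\begin{align*}
\nu_{I,Q}(t)=\frac{b-a}{Qt}+\Big\{\frac a{Qt}-\frac1Q\Big\}-\Big\{\frac b{Qt}-\frac1Q\Big\},
\end{align*}
and similarly for $\nu_{I'}$. Choose real trigonometric polynomials $g_-,g_+$ of period $1$ with
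$-1\le g_-(x)\le\{x\}\le g_+(x)$ for all $x$, and such that $g=g_+-g_-$ has mean value at most $\eta$. Let $f_1$
be obtained from $f$ on replacing each fractional part by $g_-$. On $[P,2P]$ we have $|f-f_1|\ll f_2$, where
$f_2(t)$ is a sum of at most four terms $g(\alpha/t+\beta)$ with $\frac P{2Q}\le\alpha\le Y$.

Both $f_1$ and $f_2$ are linear combinations of $O_\eta(1)$ functions $(P/t)^ie(\gamma/t)$, with $0\le i\le2$,
$|\gamma|\ll_\eta Y$ and coefficients $O_\eta(1)$. By Lemma \ref{vin} with $\ep/2$ in place of $\ep$, and partial
summation, assertion $(i)$ holds for $f_1$ and $f_2$ with error $O_\eta(P/\log P)$. Further
\begin{align*}
\int_P^{2P}g\Big(\frac\alpha t+\beta\Big)dt\le\frac{4P^2}\alpha\int_{\alpha/2P}^{\alpha/P}g(u+\beta)\,du
\le\frac{4P^2}\alpha\Big(\frac\alpha{2P}+1\Big)\eta\ll\eta P .
\end{align*}
Hence $(i)$ holds for $f$ with error $O(\eta P)+O_\eta(P/\log P)$, and $\eta$ is arbitrary.

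$(ii)$ If $p^2$ divides an element of $I=(a,b]$, then $b\ge P^2$ and $\{b/p^2\}\le C/P\le\eta$ for large $P$. Let
$g$ now be a non-negative trigonometric polynomial of period $1$ and mean value at most $3\eta$, with $g\ge1$ on
$[0,\eta]$. By Lemma \ref{vin} with $h=2$, the weight in question is at most
\begin{align*}
\int_P^{2P}g\Big(\frac b{t^2}\Big)dt+O_\eta\Big(\frac P{\log P}\Big).
\end{align*}
The integral is at most $\frac{4P^3}b\big(\frac b{P^2}+1\big)3\eta\le24\eta P$, and the assertion follows.
\end{proof}

Suppose that $mp$ lies in a block near $y$ and that a second block lies near $\rho y$, where $0<\rho<1$. Then $p$
can divide an element of the second block only if $m\rho$ is close to an integer. For $\rho=\frac12$ this happens
for half of all $m$. The next lemma shows that one congruence condition on $m$ makes it rare for every $\rho$.

\begin{lemma}\label{dio}
Let $0<\eta<1$ and put
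\begin{align*}
V=\Big\lceil\frac2\eta\Big\rceil,\qquad Q=V!,\qquad\delta=\frac\eta{70Q^2V}.
\end{align*}
Let $M\ge2Q/\eta$, and let $\rho$ be a real number with $\|\rho\|\ge\frac1{4M}$. Then there are at most
$\eta M/Q$ integers $m\in[M,2M]$ with $m\equiv1\pmod Q$ and $\|m\rho\|\le\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of these integers, and suppose that $|\mathcal M|>\eta M/Q$. Then
$|\mathcal M|-1>\frac{\eta M}{2Q}$, so two elements of $\mathcal M$ differ by $q=Qv$ with $1\le v\le V$. Every
prime factor of $q$ divides $Q$, and hence all elements of $\mathcal M$ are coprime to $q$. We can write
\begin{align*}
q\rho=u+\gamma\quad{\rm with}\ u\in\Z,\ |\gamma|\le2\delta .
\end{align*}
Note that $q\delta<\frac12$.

Assume first that $|\gamma|\le\frac1{8M}$. For $m\in\mathcal M$ we get
$\|mu/q\|\le\delta+\frac1{4q}<\frac1q$. Thus $q$ divides $mu$, and so $q$ divides $u$. But then
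$\|\rho\|\le|\gamma|\le\frac1{8M}$, contrary to our assumption.

Therefore $\frac1{8M}<|\gamma|\le2\delta$. For $m\in\mathcal M$ we have $\|m\gamma\|=\|mq\rho\|\le q\delta$. The
numbers $m\gamma$ lie in an interval of length $M|\gamma|$, so there are at most $M|\gamma|+2\le17M|\gamma|$
possibilities for the integer nearest to $m\gamma$. Each of them arises from at most
$2q\delta/|\gamma|+1\le4q\delta/|\gamma|$ values of $m$. Hence
\begin{align*}
|\mathcal M|\le68q\delta M<\frac{\eta M}Q ,
\end{align*}
which is a contradiction.
\end{proof}

We turn to Theorem \ref{small}. Take $\eta=\frac1{6r}$, let $Q$ and $\delta$ be as in Lemma \ref{dio}, and put
$D=12rQ$. These numbers depend only on $r$. Write $I_j=(a_j,b_j]$ and $k_j=b_j-a_j$, and number the blocks so that
$b_j\le a_{j+1}$. Choose $s$ for which $k_sD^s$ is maximal. Then
\begin{align}\label{choice}
k_s\ge\frac K{D^r}\qquad{\rm and}\qquad k_j\le\frac{k_s}D\quad{\rm for}\ j>s .
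\end{align}
Call a prime \emph{isolated} if it divides exactly one element of $I_s$ and no element of the other blocks. We
shall find $P$ with $K\ll_rP\ll_rK$ such that the isolated primes in $[P,2P]$ have weight at least
\begin{align}\label{goal}
\frac{k_s}{6Q}-o(K).
\end{align}
For any such $P$ and large $K$, condition \eqref{range} gives $\log X\le(\log P)^{\frac32-\frac\ep2}$, so Lemma
\ref{transfer} applies to our blocks. By its part $(ii)$, the isolated primes in $[P,2P]$ which divide the product
more than once have weight $o(K)$. Thus the theorem follows from \eqref{goal} and \eqref{choice}.

\medskip
\noindent
{\bf Case I:} $a_s<2DK/\delta$. Take $P=b_s/2$ and $J=(\max(a_s,P),2P]$. Then $K\ll_rP\ll_rK$, and $J$ has length
at least $k_s/2$. A prime $p\in J$ belongs to $I_s$, and $2p>b_s$. It is also larger than every element of $I_j$ for
$j<s$. So $p$ is isolated unless $\nu_{I_j}(p)\ge1$ for some $j>s$. By the prime number theorem, Lemma
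\ref{transfer} $(i)$, \eqref{first} and \eqref{choice}, the isolated primes in $J$ have weight at least
\begin{align*}
\sum_{p\in J}\Big(1-\sum_{j>s}\nu_{I_j}(p)\Big)\log p\ge\frac{k_s}2-\frac{2rk_s}D-o(K)\ge\frac{k_s}3-o(K).
\end{align*}
This proves \eqref{goal} in Case I.

\medskip
\noindent
{\bf Case II:} $a_s\ge2DK/\delta$. Take $P=K/\delta$ and write $\nu=\nu_{I_s,Q}$. Since $P>2K$, the functions $\nu$
and $\nu_{I_j}$ take only the values $0$ and $1$ on $[P,2P]$. For $y\in I_s$ put $M=\frac y{2P}$. Then
$M\ge D=2Q/\eta$. The interval $[M,2M]$ contains at least $M/Q-1$ integers $m\equiv1\pmod Q$, so \eqref{unfold}
gives
\begin{align}\label{main}
\int_P^{2P}\nu(t)\,dt\ge k_s\Big(\frac1{2Q}-\frac1{2D}\Big)\ge\frac{k_s}{3Q}.
\end{align}
We claim that
\begin{align}\label{pair}
\int_P^{2P}\nu(t)\nu_{I_j}(t)\,dt\le\frac{k_s}{6rQ}\quad{\rm for}\ j\ne s .
\end{align}
For $j>s$ this follows from \eqref{first} and \eqref{choice}.

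Let $j<s$. Fix $y\in I_s$ and put $\rho=b_j/y$. Suppose that $m\in[M,2M]$ is an integer and that $t=y/m$ satisfies
$\nu_{I_j}(t)=1$. Then $t\ge P$, and $a_j<m't\le b_j$ for an integer $m'$ with $1\le m'<m$. It follows that
\begin{align*}
b_j\ge P\quad{\rm and}\quad y-b_j\ge(m-m')t-k_j\ge\frac P2 ,
\end{align*}
whence $\|\rho\|\ge\frac P{2y}=\frac1{4M}$. Moreover
\begin{align*}
0\le m\rho-m'=\frac{b_j-m't}t\le\frac KP=\delta .
\end{align*}
By Lemma \ref{dio}, at most $\eta M/Q$ such integers $m$ are congruent to $1$ modulo $Q$. Hence the sum in
\eqref{unfold}, with $I=I_s$ and $\phi=\nu_{I_j}$, is at most $\eta/Q$ for every $y\in I_s$. This proves
\eqref{pair}.

A prime $p\in[P,2P]$ is isolated if $\nu(p)=1$ and $\nu_{I_j}(p)=0$ for all $j\ne s$. By Lemma \ref{transfer} $(i)$,
\eqref{main} and \eqref{pair}, the isolated primes in $[P,2P]$ therefore have weight at least
\begin{align*}
\sum_{P\le p\le2P}\nu(p)\Big(1-\sum_{j\ne s}\nu_{I_j}(p)\Big)\log p\ge\frac{k_s}{3Q}-\frac{k_s}{6Q}-o(K).
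\end{align*}
This is \eqref{goal}, and the proof is complete. $\hfill\qed$

\section{Proof of Theorem \ref{close}}

Put $\kappa=1-(2r-2)\lambda>0$. Let $I_1$ be the longest block, $K$ its length, and $\Delta_j$ the product of the
elements of $I_j$. If $x\le K^{10/\kappa}$, then Theorem \ref{small} applies with $X=2x$ and $\ep=\frac14$ as soon
as $K$ is large. So we may suppose that
\begin{align}\label{xK}
\log K<\frac\kappa{10}\log x .
\end{align}

Let $E$ be the quantity of Section 2 for the block $I_1$. By Lemma \ref{excess} $(ii)$ we have
$E\le\frac\kappa{10}K\log(2x)$ for large $K$. Let $\mathcal P$ be the set of primes $p>K$ with $\ord_p(\Delta_1)=1$.
The primes $p>K$ with $\ord_p(\Delta_1)\ge2$ have weight at most $E$. By Lemma \ref{lcm} and \eqref{xK}, the weight
of $\mathcal P$ is thus at least
\begin{align*}
(K-1)\log\frac xK-2E-\theta(K)\ge\Big(1-\frac\kappa2\Big)K\log x
\end{align*}
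for large $K$.

Let $j>1$. A prime dividing both $\Delta_1$ and $\Delta_j$ divides a difference $|u-v|$ with $u\in I_1$ and
$v\in I_j$. These differences take fewer than $2K$ values, and all of them lie in $[1,x^\lambda]$. Hence the primes
in $\mathcal P$ which divide $\Delta_2\cdots\Delta_r$ have weight at most
\begin{align*}
2(r-1)K\lambda\log x=(1-\kappa)K\log x .
\end{align*}
So some prime in $\mathcal P$ does not divide $\Delta_2\cdots\Delta_r$, and it divides $\Delta_1\cdots\Delta_r$
exactly once. $\hfill\qed$

\end{document}
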